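\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\numberwithin{equation}{thm}

\def\cc{\mathfrak{c}}
\def\p{\mathfrak{p}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\height{\operatorname{ht}}
\def\id{\operatorname{id}}
\def\pd{\operatorname{pd}}
\def\Sq{\operatorname{S}_2}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
\title[Conormal modules of licci ideals]{An elementary proof of the Gheibi--Kimura theorem\\ on licci ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a licci ideal in a Gorenstein local ring $Q$. Gheibi and Kimura showed that $I$ is a complete intersection as soon as $I/I^2$ has finite injective dimension over $Q/I$. We give an elementary proof of this theorem in full generality, by comparing the tensor square of the canonical module with its symmetric square. The properties of licci ideals needed for the comparison are derived from the fact that a regular sequence has only Koszul relations. Deformations, multiplicities, and Briggs's theorem are not used.
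\end{abstract}
\maketitle

\section{Introduction}

Let $I$ be an ideal of finite projective dimension in a local ring $Q$, and put $R=Q/I$. By a theorem of Ferrand \cite{F} and Vasconcelos \cite{V}, freeness of the $R$-module $I/I^2$ characterizes complete intersections. Vasconcelos conjectured that $\pd_R(I/I^2)<\infty$ is already enough. Herzog \cite[Theorem 2.3]{H} verified this for ideals joined to a complete intersection by geometric links, and Briggs \cite{B} settled the general case.

Gheibi and Kimura \cite{GK} study the corresponding problem for injective dimension. Their principal result is the following theorem on ideals in the linkage class of a complete intersection, or \emph{licci} ideals.

\medskip
\noindent\textbf{Theorem A} (Gheibi--Kimura)\textbf{.}
\emph{Suppose that $I$ is a licci ideal in a Gorenstein local ring $Q$ and that
\[
\id_{Q/I}(I/I^2)<\infty .
\]
Then $I$ can be generated by a $Q$-regular sequence.}
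\medskip

The proof in \cite{GK} has three stages: Artinian quotients with infinite residue field, arbitrary Artinian quotients, and the general case. The first stage deforms $I$ to a generically complete intersection ideal in a larger ring and compares multiplicities there. The argument also quotes two results of Buchweitz on the module $I\otimes_Q\omega_R$, and it finishes with Briggs's theorem.

We give a direct proof. The hypothesis allows one to write $I/I^2\cong\omega_R\otimes_RM$ with $\pd_RM<\infty$. Passing from the tensor square of $\omega_R$ to its symmetric square gives a surjection
\[
I\otimes_Q\omega_R\cong\omega_R\otimes_R\omega_R\otimes_RM\longrightarrow\Sq(\omega_R)\otimes_RM .
\]
The source is maximal Cohen--Macaulay, and at each minimal prime its length is at most that of the target. So the map is bijective, and the theorem follows by counting generators. The statements on depth and length all come from Lemma \ref{koszul}, an observation on Koszul relations. In this way the deformation, the residue field extension, the multiplicity computations, and Briggs's theorem are all removed, and the two results of Buchweitz are proved along the way instead of being quoted.

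Besides textbook material on depth and canonical modules \cite{BH}, we rely on two classical results: the theorem of Peskine and Szpiro that linkage preserves the Cohen--Macaulay property, and Sharp's description of modules of finite injective dimension. Both are stated below, and both facts are also needed in \cite{GK}.

Several ideas come from earlier work. From \cite{GK} we take the use of $\omega_R\otimes_R\omega_R\otimes_RM$, the plan of comparing lengths in dimension zero, and the observation that symmetry in the two factors $\omega_R$ makes $\omega_R$ cyclic; related Gorenstein criteria appear in \cite{ABS,HH}. The statements on $I\otimes_Q\omega_R$ in Proposition \ref{link} and Corollary \ref{licci} are due to Buchweitz \cite{Bu}; see \cite[Theorem 2.4]{H} and \cite[Proposition 6.6]{HIW}. Our proof of them is an elementwise form of the computation with $\Tor$ in \cite{H}. The connection between $\Sq(I)$ and the symmetric square of the canonical module of a link is also classical (compare \cite{BU,V2}), and we claim no novelty for the resulting length formulas. What we add is that these formulas, each obtained in a few lines, can replace the deformation argument and yield Theorem A in one step.

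Section 2 describes the effect of a single link. In Section 3 we apply this to licci ideals and prove Theorem A.

\begin{conv}
Rings are commutative and Noetherian, and modules are finitely generated. The symbols $\ell$ and $\mu$ stand for length and minimal number of generators, and $\omega_R$ is a canonical module of $R$. Recall that $\omega_R$ localizes, and that $\ell(\omega_R)=\ell(R)$ when $R$ is Artinian. The symmetric square $\Sq(N)$ is the quotient of $N\otimes N$ by the submodule generated by all $u\otimes v-v\otimes u$. It commutes with base change. In particular, for a $Q/I$-module it may be formed over $Q$ or over $Q/I$, and $\mu(\Sq(N))=\binom{\mu(N)+1}{2}$ over a local ring. For an ideal $I$, we write $\delta(I)$ for the kernel of the multiplication map $\Sq(I)\to I^2$.
\end{conv}

\section{Linked ideals}

In this section, we determine how the depths and lengths that concern us change under one link. Everything rests on the following lemma.

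\begin{lem}\label{koszul}
Let $x_1,\ldots,x_g$ be a regular sequence in a ring $Q$, and let $I$ and $J$ be ideals containing $\cc=(x_1,\ldots,x_g)$. Put
\[
W=(I\otimes_QJ)/\langle x_i\otimes x_j-x_j\otimes x_i\mid 1\le i<j\le g\rangle .
\]
Then there are exact sequences
\begin{gather}
0\to\cc I\to W\to I\otimes_Q(J/\cc)\to0,\label{seqW}\\
0\to\cc I\to\Sq(I)\to\Sq(I/\cc)\to0.\label{seqS}
\end{gather}
In each of them, the first map followed by the multiplication map to $Q$ is the inclusion $\cc I\subseteq Q$.
\end{lem}

\begin{proof}
Let $X$ be either $W$ or $\Sq(I)$, and consider the $Q$-linear map
\[
I^{\oplus g}\to X,\qquad (a_1,\ldots,a_g)\mapsto\textstyle\sum_i a_i\otimes x_i .
\]
Its cokernel is $I\otimes_Q(J/\cc)$ or $\Sq(I/\cc)$, respectively. The Koszul relations $x_je_i-x_ie_j$ lie in $I^{\oplus g}$, and they are sent to $x_j\otimes x_i-x_i\otimes x_j=0$. Since the sequence is regular, they generate the kernel of the surjection $I^{\oplus g}\to\cc I$, $(a_i)\mapsto\sum_ia_ix_i$. Hence our map factors through a map $\cc I\to X$. Composing this with multiplication gives the inclusion $\cc I\subseteq Q$, so it is injective.
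\end{proof}

Let $Q$ be a Gorenstein local ring, and let $\cc$ be generated by a regular sequence of length $g$. Two proper ideals $I$ and $J$ are \emph{linked by $\cc$} when $J=\cc:I$ and $I=\cc:J$. Both then contain $\cc$ and have height $g$. By Peskine and Szpiro \cite[Proposition 1.3]{PS}, if one of $Q/I$ and $Q/J$ is Cohen--Macaulay, then so is the other. In that case, as $Q/\cc$ is Gorenstein, \cite[Theorem 3.3.7]{BH} gives
\[
\omega_{Q/I}\cong\Hom_Q(Q/I,Q/\cc)\cong J/\cc\qquad\text{and likewise}\qquad\omega_{Q/J}\cong I/\cc .
\]

\begin{prop}\label{link}
Let $I$ and $J$ be linked ideals of height $g\ge1$ in a Gorenstein local ring $Q$, and assume that $R=Q/I$ and $R'=Q/J$ are Cohen--Macaulay.
\begin{enumerate}[\rm(1)]
\item The $R$-module $I\otimes_Q\omega_R$ is maximal Cohen--Macaulay if and only if the $R'$-module $J\otimes_Q\omega_{R'}$ is.
\item If $R$ is Artinian, then
\begin{align}
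\ell(I\otimes_Q\omega_R)-g\ell(R)&=\ell(J\otimes_Q\omega_{R'})-g\ell(R'),\label{lenW}\\
\ell(\Sq(\omega_{R'}))-\ell(R')&=g\ell(R)+\ell(\delta(I))-\ell(I/I^2).\label{lenS}
\end{align}
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cc$ be the linking ideal and let $W$ be as in Lemma \ref{koszul}. Up to isomorphism, $W$ and its multiplication map to $Q$ are unchanged when $I$ and $J$ are interchanged. Note also that
\[
\cc/\cc I\cong(\cc/\cc^2)\otimes_QR\cong R^{\oplus g}.
\]

(1) Put $d=\dim R=\dim R'$, and let $k$ be the residue field. The module $Q/\cc I$ is an extension of $Q/\cc$ by $R^{\oplus g}$, so it has depth $d$. Since $\depth Q=d+g>d$, we get $\depth(\cc I)>d$. Thus \eqref{seqW} gives
\[
\Ext^i_Q(k,I\otimes_Q\omega_R)\cong\Ext^i_Q(k,W)\qquad\text{for all }i<d.
\]
By symmetry the same holds for $J\otimes_Q\omega_{R'}$, and (1) follows.

(2) Let $T$ be the kernel of the multiplication map $W\to IJ$. By Lemma \ref{koszul}, we may factor out $\cc I$ from the source and the target of the surjections $W\to IJ$ and $\Sq(I)\to I^2$ without changing their kernels. This gives exact sequences
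\[
0\to T\to I\otimes_Q\omega_R\to IJ/\cc I\to0,\qquad
0\to\delta(I)\to\Sq(\omega_{R'})\to I^2/\cc I\to0,
\]
whose middle terms have finite length. As $\cc I\subseteq IJ\subseteq\cc$, the first one yields
\[
\ell(I\otimes_Q\omega_R)-g\ell(R)=\ell(T)-\ell(\cc/IJ).
\]
The right-hand side is symmetric in $I$ and $J$, which proves \eqref{lenW}. The second one yields \eqref{lenS}, because
\[
\ell(I^2/\cc I)=\ell(I/\cc)+\ell(\cc/\cc I)-\ell(I/I^2)=\ell(R')+g\ell(R)-\ell(I/I^2).\qedhere
\]
\end{proof}

\section{Licci ideals}

In this section, we iterate Proposition \ref{link} and deduce Theorem A. A proper ideal $I$ of a Gorenstein local ring $Q$ is \emph{licci} if there is a chain $I=I_0,I_1,\ldots,I_n$ in which consecutive ideals are linked and $I_n$ is generated by a regular sequence. The ring $Q/I$ is then Cohen--Macaulay. The zero ideal is linked to no proper ideal, so a nonzero licci ideal has positive height.

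For a prime $\p\supseteq I$, the ideal $I_\p$ is again licci, of the same height. This is clear if $\p$ contains every $I_i$. Otherwise, let $I_{i+1}$ be the first member of the chain not contained in $\p$, and let $\cc$ link it to $I_i$. Then $(I_i)_\p=\cc_\p:Q_\p=\cc_\p$, so the localized chain reaches a complete intersection at step $i$.

\begin{cor}\label{licci}
Let $I$ be a licci ideal of height $g\ge1$ in a Gorenstein local ring $Q$, and put $R=Q/I$. Then $I\otimes_Q\omega_R$ is a maximal Cohen--Macaulay $R$-module. If $R$ is Artinian, then moreover
\begin{enumerate}[\rm(a)]
\item $\ell(I\otimes_Q\omega_R)=g\ell(R)$;
\item $\ell(\Sq(\omega_R))=\ell(R)$;
\item $\ell(I/I^2)=g\ell(R)+\ell(\delta(I))$.
\end{enumerate}
\end{cor}

\begin{proof}
If $I$ is generated by a regular sequence, then $\omega_R\cong R$ and $I/I^2\cong R^{\oplus g}$, and Lemma \ref{koszul} with $\cc=I$ gives $\delta(I)=0$. So all the assertions hold. By induction on the length of the chain, we may now assume that $I$ is linked to an ideal $J$ for which they hold. The first assertion and (a) pass from $J$ to $I$ by Proposition \ref{link}(1) and \eqref{lenW}. By \eqref{lenS}, (b) for $J$ gives (c) for $I$. By \eqref{lenS} with $I$ and $J$ interchanged, (c) for $J$ gives (b) for $I$.
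\end{proof}

We can now prove Theorem A.

\begin{thm}\label{main}
Suppose that $I$ is a licci ideal in a Gorenstein local ring $Q$, and that $I/I^2$ has finite injective dimension over $R=Q/I$. Then $I$ can be generated by a $Q$-regular sequence.
\end{thm}

\begin{proof}
Assume $I\ne0$, so that $g=\height(I)\ge1$, and write $\omega=\omega_R$. By Sharp's theorem \cite[Theorem 2.9]{S}, over a Cohen--Macaulay local ring with canonical module $\omega$, every finitely generated module of finite injective dimension has the form $\omega\otimes M$ with $M$ finitely generated of finite projective dimension. Write $I/I^2\cong\omega\otimes_RM$ in this way. Then $M\ne0$ by Nakayama's lemma, and we have a surjection
\[
\varphi\colon I\otimes_Q\omega\cong\omega\otimes_R\omega\otimes_RM\longrightarrow\Sq(\omega)\otimes_RM .
\]

Let $\p$ be a minimal prime of $I$. As $R_\p$ is Artinian, the Auslander--Buchsbaum formula shows that $M_\p$ is free, say of rank $a$. Hence $I_\p/I_\p^2\cong\omega_\p^{\oplus a}$ has length $a\ell(R_\p)$. Parts (b), (c), and (a) of Corollary \ref{licci}, applied to $I_\p$, give
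\[
\ell\bigl((\Sq(\omega)\otimes_RM)_\p\bigr)=a\ell(R_\p)=\ell(I_\p/I_\p^2)\ge g\ell(R_\p)=\ell\bigl((I\otimes_Q\omega)_\p\bigr).
\]
Since $\varphi_\p$ is surjective, equality holds. Thus $\varphi_\p$ is bijective and $a=g$.

By Corollary \ref{licci}, the source of $\varphi$ is maximal Cohen--Macaulay, so every associated prime of $\ker\varphi$ is a minimal prime of $I$. We have just seen that $\ker\varphi$ vanishes at those primes. Therefore $\varphi$ is an isomorphism. Putting $r=\mu(\omega)$ and counting generators, we obtain
\[
r^2\mu(M)=\frac{r(r+1)}{2}\,\mu(M),
\]
whence $r=1$ and $\omega\cong R$.

It follows that $M\cong I/I^2\cong I\otimes_Q\omega$. This module has finite projective dimension and is maximal Cohen--Macaulay, so it is free, and its rank is $a=g$. Hence $\mu(I)=g=\height(I)$. Since $Q$ is Cohen--Macaulay, a minimal generating set of $I$ is a regular sequence.
\end{proof}

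\begin{thebibliography}{99}

\bibitem{ABS} L.~L. Avramov, R.-O. Buchweitz, and L.~M. \c{S}ega, \emph{Extensions of a dualizing complex by its ring: commutative versions of a conjecture of Tachikawa}, J. Pure Appl. Algebra \textbf{201} (2005), 218--239.

\bibitem{B} B. Briggs, \emph{Vasconcelos' conjecture on the conormal module}, Invent. Math. \textbf{227} (2022), 415--428.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.

\bibitem{Bu} R.-O. Buchweitz, \emph{Contributions \`a la th\'eorie des singularit\'es}, Th\`ese, Universit\'e Paris VII, 1981.

\bibitem{BU} R.-O. Buchweitz and B. Ulrich, \emph{Homological properties which are invariant under linkage}, preprint, 1983.

\bibitem{F} D. Ferrand, \emph{Suite r\'eguli\`ere et intersection compl\`ete}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{264} (1967), A427--A428.

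\bibitem{GK} M. Gheibi and K. Kimura, \emph{On injective dimension of the conormal module}, arXiv:2610.04031.

\bibitem{HH} D. Hanes and C. Huneke, \emph{Some criteria for the Gorenstein property}, J. Pure Appl. Algebra \textbf{201} (2005), 4--16.

\bibitem{H} J. Herzog, \emph{Homological properties of the module of differentials}, lectures in Recife (1980), with an appendix by B. Briggs and S.~B. Iyengar, arXiv:2502.14159.

\bibitem{HIW} C. Huneke, S.~B. Iyengar, and R. Wiegand, \emph{Rigid ideals in Gorenstein rings of dimension one}, arXiv:1804.00939 (numbering as in the arXiv version).

\bibitem{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem{S} R.~Y. Sharp, \emph{Finitely generated modules of finite injective dimension over certain Cohen--Macaulay rings}, Proc. London Math. Soc. (3) \textbf{25} (1972), 303--328.

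\bibitem{V} W.~V. Vasconcelos, \emph{Ideals generated by $R$-sequences}, J. Algebra \textbf{6} (1967), 309--316.

\bibitem{V2} W.~V. Vasconcelos, \emph{Koszul homology and the structure of low codimension Cohen--Macaulay ideals}, Trans. Amer. Math. Soc. \textbf{301} (1987), 591--613.

\end{thebibliography}
\end{document}
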